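\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\I}[1]{\mathbb{I}\left(#1\right)}
\newcommand{\opt}{{\rm OPT}}
\newcommand{\alg}{{\rm ALG}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}:}{\hfill$\Box$\medskip}

\begin{document}

\title{\Large Online Stochastic Matching in Batches: The Exact Value of Waiting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online stochastic matching, balls drawn independently from a known distribution are assigned to adjacent empty bins. When every ball must be placed on arrival, the optimal competitive ratio was recently shown to be $1-e^{1-e}\approx 0.8206$. We study the problem when the balls arrive in $K$ batches and each batch is seen in full before it is placed.

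We determine the optimal competitive ratio for every $K$ and every choice of batch lengths, with or without weights on the bins. It is $7/8$ for two equal batches, and it decreases to $1-e^{1-e}$ as the number of equal batches grows. The key tool is a coupling lemma, proved in the exterior algebra. It shows that an algorithm that sees a random batch can imitate any adaptive process that probes bins one at a time, even a process that keeps changing which ball pays for which probe. The algorithm we obtain is not polynomial-time.

On the hardness side, a single family of unweighted instances is extremal for all batch lengths. In the limit, our argument gives a short and self-contained proof of the known result for balls placed on arrival.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We are given a bipartite graph $G(Y,Z,E)$ between ball types $Y$ and bins $Z$. Balls are drawn independently from a known distribution on $Y$, and each may be assigned irrevocably to an adjacent empty bin. The aim is to fill as many bins as possible. Feldman et al.~\cite{FMMM} introduced this model for display advertising. Manshadi, Oveis Gharan and Saberi~\cite{MOS} proved that for arbitrary arrival rates the best competitive ratio lies between $0.702$ and $0.823$. The exact value is now known to be $1-e^{1-e}$: the upper bound is due to Chierichetti et al.~\cite{CGPV}, and the lower bound to D\"utting, Feldman and Molina~\cite{DFM}.

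These results assume that no ball can wait. A platform can often collect requests for a while and then match them together. We ask how much this helps. Split the time horizon $[0,1]$ into $K\ge2$ intervals of lengths $\delta=(\delta_1,\dots,\delta_K)$, and let the algorithm see all the balls of an interval before placing them. For adversarial arrivals, Feng and Niazadeh~\cite{FN} showed that the optimal fractional ratio with $K$ batches is $1-(1-1/K)^K$. For a known distribution, we are aware of no guarantee beyond $1-e^{1-e}$, even for two batches.

Our main result is that the optimal competitive ratio is exactly
\begin{equation}\label{eq:Gamma}
\Gamma(\delta)=1-\prod_{k=1}^K(1-\delta_k)^{q_k},
\qquad\text{where}\qquad
q_k=\prod_{l>k}\frac1{1-\delta_l}.
\end{equation}
The lower bound (Theorem~\ref{thm:main}) is for integral matchings and allows weights on the bins. For $K$ equal batches, the formula gives $1-e^{1-e}+e^{1-e}/(2K)+O(K^{-2})$. Some values are listed below.
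\begin{center}
\begin{tabular}{l|cccccc}
number of equal batches & 2 & 3 & 4 & 5 & 10 & $\infty$\\ \hline
adversarial, fractional \cite{FN} & 0.7500 & 0.7037 & 0.6836 & 0.6723 & 0.6513 & 0.6321\\
known distribution, integral & 0.8750 & 0.8543 & 0.8450 & 0.8398 & 0.8299 & 0.8206
\end{tabular}
\end{center}

We build on an idea of~\cite{DFM}: give each bin a hidden exponential demand, and treat the arrival rates as a deterministic supply of service. A bin that has received much service and is still empty has a large demand, and this certifies a large supply around it. When balls are placed on arrival, service rates translate directly into matching decisions. With batches this translation is unavailable. A maximum matching of a batch uses augmenting paths, so the service given to a bin cannot be attributed to particular ball types until the batch is over. The identity between offline optima proved in~\cite{DFM} does not suffice either. It concerns expected values, while the next batch depends on the joint distribution of the bins left empty.

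Our key step is a coupling lemma (Lemma~\ref{lem:coupling}) that removes this obstacle. Any adaptive way of serving the bins, with arbitrary re-attribution of past service, can be reproduced exactly in distribution by matching the balls of a random batch. We then serve the bins by water-filling and analyze the process through minimum cuts (Section~\ref{sec:alg}). Exchanging successes and failures in the same lemma gives a new proof of the identity of~\cite{DFM}.

On the hardness side, we show that the instances of~\cite{CGPV} are extremal for every $\delta$ (Proposition~\ref{prop:hard}).

\subsection{Related Work}

Karp, Vazirani and Vazirani~\cite{KVV} proved that $1-1/e$ is optimal for adversarial arrivals. For a known distribution, the bounds of~\cite{FMMM,MOS} were improved in~\cite{JL,HS,HSY}, reaching $0.716$ in polynomial time, before the optimal ratio was found in~\cite{DFM}. Teng and Yang~\cite{TY} showed that computing the value of the optimal online policy is APX-hard. For the random permutation model, see~\cite{KMT,MY}.

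Lee and Singla~\cite{LS} studied edges arriving in batches. Feng, Niazadeh and Saberi~\cite{FNS} studied two batches of vertices, and Feng and Niazadeh~\cite{FN} extended this to $K$ batches. Pollner, Saberi and Wikum~\cite{PSW} gave a $7/8$-approximation for vertex-weighted two-stage matching. Their benchmark is the optimal online policy and their second stage has an arbitrary distribution, so their result is not comparable to ours.

The closest work is~\cite{DFM}. From it we take the exponential demands, the offline allocation used as a certificate, and the comparison with a trajectory of a single bin. Proposition~\ref{prop:duality} is their theorem, with a different proof. Water-filling goes back to Kalyanasundaram and Pruhs~\cite{KP}. Encoding matchings by matrices with generic entries is due to Edmonds~\cite{Edm}, and exterior algebra is a classical tool in extremal combinatorics~\cite{Lov}. Postnikov's formula for volumes of Minkowski sums of simplices~\cite{Pos} is a related link between fluid allocations and matchings. We have not seen Lemma~\ref{lem:coupling} stated before.

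\section{Problem Definition}
\label{sec:def}

An instance consists of a finite bipartite graph $G(Y,Z,E)$, a rate $r_y\ge0$ for each type, and a weight $w_z\ge0$ for each bin. A \emph{schedule} is a vector $\delta\in(0,1)^K$ whose entries sum to one. Batch $k$ contains a Poisson number of balls of type $y$, with mean $\delta_kr_y$, independently over $k$ and $y$. Corollary~\ref{cor:fixed} treats batches of fixed sizes.

The algorithm knows the instance and the schedule. After seeing batch $k$, it matches some of its balls to distinct adjacent empty bins and drops the others. Let $\alg$ be the total weight of the bins it fills, and let $\opt$ be the maximum weight of a matching of all the balls. The algorithm is $c$-competitive if $\E{\alg}\ge c\,\E{\opt}$ on every instance.

For a vector $u$ indexed by bins and a set $A\subseteq Z$, write $u(A)=\sum_{z\in A}u_z$, and let $u^A$ be $u$ with the coordinates outside $A$ set to zero. Let $N(A)$ be the set of types with a neighbor in $A$, and let $\Lambda(A)=\sum_{y\in N(A)}r_y$. For $t>0$ and a demand vector $d\ge0$, define
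\[
F_t(d)=\min_{A\subseteq Z}\ \bigl\{t\Lambda(A)+d(Z\setminus A)\bigr\}.
\]
This is the largest amount of demand that can be served when type $y$ has supply $tr_y$. If $d$ is supported on a set $S$, the minimum can be taken over $A\subseteq S$.

We use the following standard fact. Give the types nonnegative supplies, and let $\rho(A)$ be the total supply of $N(A)$. Call $u\ge0$ \emph{feasible} if $u(A)\le\rho(A)$ for all $A$, and call $A$ \emph{tight} if equality holds.

\begin{proposition}\label{prop:tight}
Let $u\le d$ be feasible, and suppose that every bin with $u_z<d_z$ lies in a tight set. Then one tight set contains all these bins, and $u(Z)=\min_A\{\rho(A)+d(Z\setminus A)\}$.
\end{proposition}
\begin{proof}
Since $\rho$ is submodular, a union of tight sets is tight. Let $A$ be the union of all of them. Then $u(Z)=\rho(A)+d(Z\setminus A)$. For any other set $A'$, feasibility gives $u(Z)\le\rho(A')+d(Z\setminus A')$.
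\end{proof}

If the supplies and $u$ are integral, Hall's theorem says that $u$ is feasible exactly when each bin $z$ can be given $u_z$ units of adjacent supply. In that case, $u_z$ can be increased by one unless $z$ lies in a tight set.

\section{A Coupling Lemma}
\label{sec:coupling}

Consider the following \emph{probing game}. There is a set $B$ of $n$ \emph{slots}, each adjacent to some of the bins. A deterministic strategy repeatedly either stops or probes a bin, depending on the outcomes so far. Each probe succeeds with probability $p$, independently of the past. A bin may be probed several times. The only rule is that, at every moment, the probes made so far can be assigned to distinct adjacent slots. This assignment may change from one moment to the next. The \emph{transcript} is the sequence of probes and outcomes.

We think of a slot as a potential ball. Let $R\subseteq B$ contain each slot independently with probability $p$. If every probe were tied to a slot when it is made, we could declare it successful when that slot is in $R$. The next lemma shows that no such commitment is needed.

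\begin{lemma}\label{lem:coupling}
For every strategy there are maps $T_1,T_2$ from subsets of $B$ to transcripts such that $T_1(R)$ and $T_2(R)$ both have the distribution of the transcript of the game, and for every outcome of $R$:
\begin{enumerate}
\item[(a)] the successful probes of $T_1(R)$ can be assigned to distinct adjacent slots in $R$;
\item[(b)] the failed probes of $T_2(R)$ can be assigned to distinct adjacent slots outside $R$.
\end{enumerate}
\end{lemma}

For example, let $B=\{a,b\}$. Suppose that bin 1 is adjacent to both slots, bin 2 only to $a$, and bin 3 only to $b$. The strategy probes bin 1, then probes bin 2 after a success and bin 3 after a failure. Which slot pays for the first probe depends on its outcome. The map $T_1$ reads $R=\{a\}$ as ``1 succeeds, 2 fails'' and $R=\{b\}$ as ``1 fails, 3 succeeds''.

\medskip
\begin{proof}
Add for each slot a new bin adjacent only to that slot. If the strategy stops before making $n$ probes, extend it by probing the new bins of the unassigned slots. It suffices to prove the lemma for the extended strategy, which is a complete binary tree of depth $n$. Each internal node is labeled by a bin, and the leaves are the outcome sequences $\sigma\in\{0,1\}^n$. Let $|\sigma|$ be the number of successes.

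Give each internal node $u$ a vector $v_u\in\mathbb{R}^B$ whose support is the set of slots adjacent to its bin. Choose all the nonzero entries, over all nodes, to be algebraically independent. The $n$ probes on a path from the root to a leaf can be matched to the $n$ slots. The determinant of their vectors is therefore a nonzero polynomial in these entries, so the vectors on each such path form a basis of $\mathbb{R}^B$.

For a leaf $\sigma$, let $\omega_\sigma$ be the exterior product, in path order, of the vectors of its successful probes. The empty product is $1$. We claim the following for any $n$-dimensional space $V$ and any tree of depth $n$ in which each path carries a basis of $V$: the $2^n$ elements $\omega_\sigma$ are linearly independent in the exterior algebra $\bigwedge V$.

The claim is trivial for $n=0$. For $n\ge1$, let $v$ be the vector at the root. Modulo $v$, each of the two subtrees satisfies the hypothesis in $V/\langle v\rangle$. Suppose that $\sum_\sigma c_\sigma\omega_\sigma=0$, and project this relation to $\bigwedge(V/\langle v\rangle)$. The terms with $\sigma_1=1$ contain the factor $v$ and vanish. By induction, $c_\sigma=0$ whenever $\sigma_1=0$. What remains of the original relation has the form $v\wedge\eta=0$, where $\eta$ is the combination, with the same coefficients, of the products from the other subtree. This forces $\eta$ to project to zero. Induction now gives $c_\sigma=0$ whenever $\sigma_1=1$, and the claim follows.

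Fix $m$. By the claim, the $\binom nm$ elements $\omega_\sigma$ with $|\sigma|=m$ form a basis of $\bigwedge^m\mathbb{R}^B$. Expand them in the standard basis, which is indexed by the $m$-subsets of $B$. The resulting square matrix is invertible, so some term of its determinant is nonzero. Hence there is a bijection $\varphi$ from these leaves to the $m$-subsets such that the entry $(\sigma,\varphi(\sigma))$ is always nonzero. Up to sign, this entry is the determinant of the vectors of the successful probes, restricted to the coordinates $\varphi(\sigma)$. A nonzero term of that determinant assigns the successful probes to distinct adjacent slots in $\varphi(\sigma)$.

Do this for every $m$ and set $T_1=\varphi^{-1}$. The leaf $\sigma$ and the set $\varphi(\sigma)$ both have probability $p^{|\sigma|}(1-p)^{n-|\sigma|}$, which proves (a). For (b), repeat the construction with the failed probes and take the complements of the resulting sets.
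\end{proof}

We will generate the outcomes of probes as follows. Fix a step $h>0$ and let $p=1-e^{-h}$. Give each bin an independent exponential \emph{clock} $\xi_z$ of mean one. The \emph{level} $x_z$ of a bin is $h$ times the number of probes it has received. A probe at level $x_z$ succeeds if $\xi_z\le x_z+h$. A bin is \emph{open} until its first success, and we only probe open bins. Given the transcript so far, the residuals $\xi_z-x_z$ of the open bins are independent exponentials of mean one. Thus each probe succeeds with probability $p$, as the game requires.

To model a batch of length $t$, we use $\lceil tr_y/h\rceil$ slots of each type $y$. As $h\to0$, the numbers of slots of each type in $R$ converge in total variation to independent Poisson variables with means $tr_y$.

\begin{proposition}[\cite{DFM}]\label{prop:duality}
Let $S\subseteq Z$. The expected size of a maximum matching between $S$ and a batch of length $t$ is $\E{F_t(\xi^S)}$.
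\end{proposition}
\begin{proof}
Delete the bins outside $S$, and let $\nu(R)$ be the size of a maximum matching of the slots in $R$. Let $\rho(A)$ be the number of slots adjacent to $A$. Consider a strategy that keeps probing open bins as long as the rule allows. Let $c_z$ be the final number of probes of $z$, and let $s$ be the number of successes. A bin is open exactly when $c_z<\lceil\xi_z/h\rceil$. By Proposition~\ref{prop:tight}, some set $A$ with $c(A)=\rho(A)$ contains all the open bins, and
\begin{equation}\label{eq:count}
\bigl|h\,c(S)-F_t(\xi^S)\bigr|\le h\,(|Y|+|Z|).
\end{equation}

For the transcript $T_1(R)$ we have $\nu(R)\ge s$. For the transcript $T_2(R)$, the failed probes of $A$ occupy distinct slots outside $R$ that are adjacent to $A$. Since $c(A)=\rho(A)$, the number of slots of $R$ adjacent to $A$ is at most the number of successes in $A$. Every bin of $S\setminus A$ has a success, so $\nu(R)\le s$. Therefore
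\[
\E{\nu(R)}=\E{s}=p\,\E{c(S)}.
\]
Let $h\to0$ and use~\eqref{eq:count} and $p/h\to1$.
\end{proof}

\begin{corollary}\label{cor:g}
There is a vector $g=g(\xi)$ with $0\le g\le\xi$ and $g(A)\le\Lambda(A)$ for all $A$, such that
\[
\sum_z w_z\,\E{\xi_z-g_z}=w(Z)-\E{\opt}.
\]
\end{corollary}
\begin{proof}
Order the bins as $z_1,z_2,\dots$ by decreasing weight, and let $S_i=\{z_1,\dots,z_i\}$. Starting from zero, raise the coordinates of $g$ in this order as far as the constraints allow. Proposition~\ref{prop:tight} gives $g(S_i)=F_1(\xi^{S_i})$ for every $i$. The matchable sets of bins form a matroid, so an optimal matching fills the largest possible number of bins in each $S_i$. By Proposition~\ref{prop:duality}, this number has expectation $\E{g(S_i)}$. Summation by parts gives $\E{\opt}=\sum_zw_z\E{g_z}$. Finally, $\E{\xi_z}=1$.
\end{proof}

\section{The Batch Algorithm}
\label{sec:alg}

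The algorithm plays one probing game per batch and carries the levels from one game to the next. To define its strategy, let $q_0,\dots,q_K$ be as in~\eqref{eq:Gamma}, so that $q_K=1$. For $x\ge0$ put
\[
\theta_k(x)=\frac{\delta_kx}{1-\delta_k}+\ln\frac1{1-\delta_k}\quad(1\le k\le K),
\qquad
U_k(x)=e^{-(q_k-1)x}\prod_{l>k}(1-\delta_l)^{q_l}\quad(0\le k\le K).
\]
Since $q_{k-1}-q_k=q_k\delta_k/(1-\delta_k)$, we have
\begin{equation}\label{eq:U}
U_{k-1}(x)=e^{-q_k\theta_k(x)}\,U_k(x),\qquad U_K\equiv1,\qquad U_0(0)=1-\Gamma(\delta).
\end{equation}
Intuitively, $\theta_k(x)$ is the service that batch $k$ can promise to an open bin at level $x$. If all later promises are kept, a bin that is open at level $x$ after batch $k$ stays open forever with probability $U_k(x)$.

The \emph{priority} of bin $z$ at level $x$ in batch $k$ is
\[
P_{k,z}(x)=w_z\,q_k\,U_k(x).
\]
It is continuous and nonincreasing in $x$. The strategy for batch $k$ repeatedly probes the open bin of highest priority among those that the rule allows, breaking ties in a fixed order. It stops when no such bin remains. The rule only involves the probes and slots of the current batch.

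Algorithm~\ref{alg:batch} is stated for the discretized model, in which a batch is a random set of slots.

\begin{algorithm}
\caption{The Batch Algorithm}
\label{alg:batch}
\begin{algorithmic}[1]
\item[{\bf Offline Phase:}]
\STATE Create $\lceil\delta_kr_y/h\rceil$ slots of type $y$ for each batch $k$. Declare all bins open, at level $0$.
\item[{\bf Online Phase, batch $k$:}]
\STATE The current levels and open bins determine the strategy for this batch. Compute its map $T_1$ from Lemma~\ref{lem:coupling}.
\STATE Observe the set $R_k$ of slots that contain a ball, and form the transcript $T_1(R_k)$.
\STATE Match balls of $R_k$ to the bins that succeed in this transcript.
\STATE Update the levels and the open bins according to the transcript.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every schedule $\delta$ and every instance, there is an algorithm with $\E{\alg}\ge\Gamma(\delta)\,\E{\opt}$.
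\end{theorem}

The proof tracks a potential. We first bound its decrease in one batch by a family of minimum cuts, and then bound each cut one bin at a time.

\medskip
\begin{proof}
The set $R_k$ is independent of the earlier batches. By Lemma~\ref{lem:coupling} and induction on $k$, the transcripts of Algorithm~\ref{alg:batch} have the same joint distribution as those generated by one set of clocks $\xi$. The empty bins are exactly the open bins. We may therefore analyze the process driven by the clocks. Define
\[
\Phi_k=\sum_{z\text{ open after batch }k}w_z\,U_k(x_z).
\]
By~\eqref{eq:U}, $\Phi_0=(1-\Gamma(\delta))\,w(Z)$, and $\Phi_K$ is the weight of the bins left empty.

Fix $k$ and condition on the transcripts $\HH$ of the earlier batches. Let $O$ be the set of open bins. From now on $x_z$ denotes the level at the start of batch $k$, and $\zeta_z=\xi_z-x_z$ for $z\in O$. For a threshold $\pi>0$, define
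\[
\ell_z(\pi)=\sup\{\ell\ge0:\ P_{k,z}(\ell)>\pi\}\in[0,\infty],
\]
with $\sup\emptyset=0$. Thus $P_{k,z}(u)>\pi$ if and only if $u<\ell_z(\pi)$. Define a demand vector $d(\pi)$, supported on $O$, by
\[
d_z(\pi)=\min\bigl\{\zeta_z,\ (\ell_z(\pi)-x_z)^+\bigr\}.
\]
Let $\epsilon=q_1h/2$, and take $h$ small enough that $\epsilon<1$.

\begin{lemma}\label{lem:drop}
We have
\[
\sum_{z\in O}w_zU_k(x_z)-\E{\Phi_k\mid\HH}\ \ge\ (1-\epsilon)\int_0^\infty\E{F_{\delta_k}(d(\pi))\mid\HH}\,d\pi .
\]
\end{lemma}
\begin{proof}
Follow the sum of $w_zU_k(\text{level of }z)$ over the open bins during batch $k$. A probe of $z$ at level $u$ decreases this sum in expectation by
\[
w_z\bigl(U_k(u)-e^{-h}U_k(u+h)\bigr)=w_zU_k(u)\bigl(1-e^{-q_kh}\bigr)\ \ge\ (1-\epsilon)\,h\,P_{k,z}(u).
\]
The number of probes is bounded, so we can add these estimates over the probes. The sum of the priorities of the probes is $\int_0^\infty M(\pi)\,d\pi$, where $M(\pi)$ is the number of probes with priority above $\pi$. It remains to show that $hM(\pi)\ge F_{\delta_k}(d(\pi))$.

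Consider the first moment at which no probe with priority above $\pi$ is allowed. Let $c$ count the probes made in this batch until then. All of them had priority above $\pi$, so $c_z\le\lceil d_z(\pi)/h\rceil$ for every $z$. If this inequality is strict, then $z$ is open and has priority above $\pi$, so it lies in a tight set. Let $\rho(A)$ be the number of slots of the batch adjacent to $A$. Proposition~\ref{prop:tight} gives
\[
hM(\pi)\ \ge\ h\,c(Z)\ =\ \min_A\Bigl\{h\rho(A)+\sum_{z\notin A}h\lceil d_z(\pi)/h\rceil\Bigr\}\ \ge\ F_{\delta_k}(d(\pi)),
\]
since $h\rho(A)\ge\delta_k\Lambda(A)$.
\end{proof}

To bound the cuts, let $g$ be the vector of Corollary~\ref{cor:g}, and put
\[
D_z=\E{\xi_z-g_z\mid\HH}\ge0,
\qquad
m(x,\ell)=1-\exp\bigl(-\min\{(\ell-x)^+,\ \theta_k(x)\}\bigr).
\]
Note that $m(0,\ell)=\min\{1-e^{-\ell},\delta_k\}$.

\begin{lemma}\label{lem:cut}
For every $\pi>0$, writing $\ell_z=\ell_z(\pi)$,
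\[
\E{F_{\delta_k}(d(\pi))\mid\HH}\ \ge\ \sum_{z\in O}\bigl(m(x_z,\ell_z)-m(0,\ell_z)\,D_z\bigr).
\]
\end{lemma}
\begin{proof}
Write $d=d(\pi)$ and $\eta_z=m(0,\ell_z)\le\delta_k$. The function $\delta_k\Lambda(A)+d(O\setminus A)$ is submodular on the subsets of $O$, so the union $A^*$ of its minimizers is a minimizer. By Corollary~\ref{cor:g},
\[
\delta_k\Lambda(A^*)\ \ge\ \sum_{z\in A^*}\eta_zg_z\ \ge\ \sum_{z\in A^*}\eta_z\xi_z-\sum_{z\in O}\eta_z(\xi_z-g_z).
\]
Consequently
\[
F_{\delta_k}(d)\ \ge\ \sum_{z\in O}Q_z-\sum_{z\in O}\eta_z(\xi_z-g_z),
\qquad
Q_z=\eta_z\xi_z\,\I{z\in A^*}+d_z\,\I{z\notin A^*}.
\]
It suffices to show that $\E{Q_z\mid\HH}\ge m(x_z,\ell_z)$.

Fix $z\in O$, condition also on the other clocks, and drop the subscript $z$ from $x$, $\ell$, $\eta$ and $\zeta$. The residual $\zeta$ is still exponential with mean one. Let
\[
\tau=\min_{A\ni z}\bigl\{\delta_k\Lambda(A)+d(O\setminus A)\bigr\}-\min_{A\not\ni z}\bigl\{\delta_k\Lambda(A)+d(O\setminus(A\cup\{z\}))\bigr\}.
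\]
This number does not depend on $\zeta$, and it is nonnegative because $\Lambda$ is monotone. Moreover, $z\in A^*$ if and only if $d_z\ge\tau$.

If $\tau>(\ell-x)^+$, then $z$ is never in $A^*$. The mean of $Q_z=d_z$ is then $1-e^{-(\ell-x)^+}\ge m(x,\ell)$.

Otherwise, $z\in A^*$ exactly when $\zeta\ge\tau$, and $d_z=\zeta$ when $\zeta<\tau$. The mean of $Q_z$ is
\begin{align*}
\eta e^{-\tau}(1+x+\tau)+1-e^{-\tau}(1+\tau)
&=1-(1-\eta)\,e^{-\tau}\Bigl(1+\tau-\frac{\eta x}{1-\eta}\Bigr)\\
&\ge1-(1-\eta)\,e^{-\eta x/(1-\eta)},
\end{align*}
where we used $1+u\le e^u$. If $\eta=\delta_k$, the last expression equals $1-e^{-\theta_k(x)}$. If $\eta=1-e^{-\ell}$, it is at least $1-e^{-\ell}$. In both cases it is at least $m(x,\ell)$.
\end{proof}

We now integrate over $\pi$. We have $m(x,\ell)=\int_0^{\theta_k(x)}e^{-u}\,\I{x+u<\ell}\,du$, and $x+u<\ell_z(\pi)$ holds exactly when $\pi<P_{k,z}(x+u)$. Hence, by~\eqref{eq:U},
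\begin{align*}
\int_0^\infty m(x,\ell_z(\pi))\,d\pi
&=\int_0^{\theta_k(x)}e^{-u}P_{k,z}(x+u)\,du\\
&=w_zU_k(x)\bigl(1-e^{-q_k\theta_k(x)}\bigr)
=w_z\bigl(U_k(x)-U_{k-1}(x)\bigr).
\end{align*}
Apply this with $x=x_z$ and with $x=0$. Since $0\le U_k-U_{k-1}\le1$, Lemmas~\ref{lem:drop} and~\ref{lem:cut} give
\[
\E{\Phi_k\mid\HH}\ \le\ \Phi_{k-1}+\bigl(U_k(0)-U_{k-1}(0)\bigr)\sum_{z\in O}w_zD_z+\epsilon\,w(Z).
\]
As $D_z\ge0$ for every bin, Corollary~\ref{cor:g} bounds the expectation of $\sum_{z\in O}w_zD_z$ by $w(Z)-\E{\opt}$. The coefficients $U_k(0)-U_{k-1}(0)$ sum to $\Gamma(\delta)$. Summing over $k$, we obtain
\[
\E{\Phi_K}\ \le\ (1-\Gamma(\delta))\,w(Z)+\Gamma(\delta)\bigl(w(Z)-\E{\opt}\bigr)+K\epsilon\,w(Z).
\]
Thus, in the discretized model, Algorithm~\ref{alg:batch} fills bins of expected weight at least $\Gamma(\delta)\E{\opt}-K\epsilon\,w(Z)$. Here $\opt$ is the optimum of the original Poisson instance.

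To run the algorithm on Poisson batches, place the balls of each type in a uniformly random set of slots of that type, and give up if there are too many balls. The expected weight changes by at most $w(Z)$ times the total variation distance between the two models. This distance and $\epsilon$ both tend to zero with $h$. So the supremum of $\E{\alg}$ over all algorithms is at least $\Gamma(\delta)\E{\opt}$. The supremum is attained by backward induction, since there are finitely many batches and finitely many possible sets of empty bins. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Upper Bounds for Online Algorithms}
\label{sec:hard}

We use the instances of Chierichetti et al.~\cite{CGPV}, whose degrees follow the soliton distribution of Luby~\cite{Luby}. There are $n$ bins of weight one, and the total arrival rate is $n$. Each ball draws an integer $j\ge2$ with probability $1/(j(j-1))$, and then draws $j$ bins uniformly with replacement. Its type is the set of bins drawn. For a set $A$ of size $un$,
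\[
\Lambda(A)=n\Bigl(1-\sum_{j\ge2}\frac{(1-u)^j}{j(j-1)}\Bigr)=n\,(u-u\ln u).
\]
The function $u-u\ln u$ is concave, and its tangent at $u=e^{-s}$ is $su+e^{-s}$. Hence
\begin{equation}\label{eq:tangent}
\Lambda(A)\le s|A|+ne^{-s}\quad\text{for all }s\ge0,\text{ with equality if }|A|=ne^{-s}.
\end{equation}

\begin{proposition}\label{prop:hard}
On this instance $\E{\opt}\ge n-2\sqrt n$, while $\E{\alg}\le\Gamma(\delta)\,n$ for every schedule $\delta$ and every algorithm. Hence no competitive ratio above $\Gamma(\delta)$ is possible, even without weights.
\end{proposition}
\begin{proof}
We start with the offline optimum. For a nonempty set $A$, take $s=\ln(n/|A|)$ in~\eqref{eq:tangent}. Then
\[
\Lambda(A)+\xi(Z\setminus A)\ \ge\ ne^{-s}+\sum_z\min\{\xi_z,s\}
\ =\ n+\int_0^s\bigl(|\{z:\xi_z>u\}|-ne^{-u}\bigr)\,du .
\]
For $A=\emptyset$ the same bound holds with $s=\infty$. The integrand has mean zero and variance at most $ne^{-u}$. Bounding it by its absolute value and using Proposition~\ref{prop:duality}, we get
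\[
\E{\opt}=\E{F_1(\xi)}\ \ge\ n-\int_0^\infty\sqrt{ne^{-u}}\,du\ =\ n-2\sqrt n .
\]

Now fix an algorithm, and let $S_k$ be the set of empty bins after batch $k$. Batch $k$ is independent of $S_{k-1}$. Given $S_{k-1}=S$, the expected number of bins filled in this batch is therefore at most $\E{F_{\delta_k}(\xi^S)}$, by Proposition~\ref{prop:duality}. For $s\ge0$, use the cut $A=\{z\in S:\xi_z>\delta_ks\}$ and~\eqref{eq:tangent} to get
\[
F_{\delta_k}(\xi^S)\le\delta_kne^{-s}+\sum_{z\in S}\min\{\xi_z,\delta_ks\}.
\]
Each term of the sum has mean $1-e^{-\delta_ks}$, so
\begin{equation}\label{eq:rec}
\E{|S_k|}\ \ge\ e^{-\delta_ks}\,\E{|S_{k-1}|}-\delta_kne^{-s}.
\end{equation}
Define $u_0=1$ and $u_k=(1-\delta_k)\,u_{k-1}^{1/(1-\delta_k)}$. Choose $s$ with $e^{-s}=u_{k-1}^{1/(1-\delta_k)}$. Then $e^{-\delta_ks}u_{k-1}=e^{-s}$, and~\eqref{eq:rec} shows by induction that $\E{|S_k|}\ge u_kn$. Finally, $u_K=\prod_k(1-\delta_k)^{q_k}=1-\Gamma(\delta)$.
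\end{proof}

We close with two consequences. The first concerns the model of~\cite{MOS}, in which the number of balls is fixed.

\begin{corollary}\label{cor:fixed}
Suppose that $b$ independent balls arrive in batches of fixed sizes $b_1,\dots,b_K$, where $b_k/b\to\delta_k$ as $b\to\infty$. Then the optimal competitive ratio tends to $\Gamma(\delta)$.
\end{corollary}
\begin{proof}
Normalize the rates to sum to $b$. Let $\mu(j)$ be the expected optimum for $j$ independent balls. The optimum is a monotone submodular function of the set of balls, so $\mu$ is nondecreasing and concave, with $\mu(0)=0$.

Let $\gamma=b^{-1/3}$. Run the algorithm of Theorem~\ref{thm:main} for the rates $(1-\gamma)r$ and the schedule $(b_k/b)_k$. For each batch, draw a Poisson variable $N_k$ with mean $(1-\gamma)b_k$, and give the algorithm the first $N_k$ balls. If $N_k>b_k$, sample the missing balls and only pretend to match them. The expected weight lost in this way is at most $\mu(1)\sum_k\E{(N_k-b_k)^+}=o(1)\,\mu(b)$. With $N=\sum_kN_k$, the optimum of the Poisson instance is
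\[
\E{\mu(N)}\ \ge\ \frac{\mu(b)}{b}\,\E{\min\{N,b\}}=(1-o(1))\,\mu(b).
\]
The error terms do not depend on the instance, and $\Gamma$ is continuous. This proves the lower bound.

For the upper bound, use Proposition~\ref{prop:hard} with $n=b$. Truncating or padding Poisson batches to the sizes $b_k$ changes $o(b)$ balls in expectation. It therefore changes the offline optimum and the best online value by $o(b)$.
\end{proof}

\begin{corollary}[\cite{CGPV,DFM}]
If Poisson arrivals must be placed immediately, the optimal competitive ratio is $1-e^{1-e}$.
\end{corollary}
\begin{proof}
For $K$ equal batches,
\[
1-\Gamma(\delta)=\Bigl(1-\frac1K\Bigr)^{(K-1)\left((1-1/K)^{-K}-1\right)}\ \longrightarrow\ e^{1-e}.
\]
An algorithm that places balls immediately is a batch algorithm for every $K$, which gives the upper bound. Conversely, fix an instance. The probability that some batch has two balls tends to zero as $K\to\infty$. So we can simulate a batch algorithm with vanishing loss by treating each arriving ball as its entire batch.
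\end{proof}

\section{Discussion}

Our result is information-theoretic. The map $T_1$ comes from a nonzero term in an exponentially large determinant, and we do not know how to evaluate it efficiently. Whether $\Gamma(\delta)$ can be attained in polynomial time is open, even for two batches.

The result also leaves the one-by-one problems where they were. It does not address the question of~\cite{MOS} on efficiently approximating the optimal online policy. Nor does it improve the known bounds for unknown distributions or random permutations, because the probing strategy depends on the rates.

Finally, one could let every ball wait for time $1/K$ after its own arrival. Theorem~\ref{thm:main} gives a lower bound for this model, but Proposition~\ref{prop:hard} does not apply, since the waiting balls are correlated with the empty bins. We do not know the optimal ratio in that case.

\end{document}
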